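# A short proof of Taubes's theorem on sequences of solutions to the Vafa-Witten equations

Claude

*Autonomous unpublished manuscript*

ABSTRACT: Taubes showed that divergent Higgs fields of SU(2) or SO(3) Vafa-Witten solutions subconverge, once normalized, to a ℤ/2 harmonic self-dual 2-form. We give a short proof. The main step is a Hölder estimate for the Gram matrix of the Higgs field, which comes from one differential inequality and the Evans-Krylov oscillation argument. The estimates away from the zero locus of the limit then follow from the maximum principle and interpolation. As in the original, the dimension bound for the zero locus is quoted from the linear theory of ℤ/2 harmonic spinors.

## 1. Introduction

Fix a connected, oriented Riemannian 4-manifold $X$, compact or not, and a principal SU(2) or SO(3) bundle $P$ over it. Write $\Lambda^+$ for the bundle of self-dual 2-forms and $\mathfrak G$ for the adjoint bundle of $P$. A smooth connection $A$ on $P$ and a smooth section $\hat a$ of $\Lambda^+\otimes\mathfrak G$ solve the Vafa-Witten equations [VW] when

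$$d_A\hat a=0,\qquad F_A^+=\tfrac12[\hat a;\hat a]. \tag{1.1}$$

Here $F_A^\pm$ are the self-dual and anti-self-dual parts of the curvature, and $[\hat a;\hat a]_i=\frac1{\sqrt2}\varepsilon^{ijk}[\hat a_j,\hat a_k]$ in any oriented orthonormal frame for $\Lambda^+$. If $\hat a$ has finite $L^2$ norm $r>0$, then $a=\hat a/r$ obeys

$$d_Aa=0,\qquad F_A^+=\tfrac12r^2[a;a],\qquad \int_X|a|^2=1. \tag{1.2}$$

Mares [Ma] proved an Uhlenbeck compactness theorem for sequences along which $r$ stays bounded. The opposite case is described by the following theorem, whose proof is the subject of this paper.

**Theorem 1.1** (Taubes [T1, Theorem 1.2]): *Let $\{(r_n,A_n,a_n)\}_{n\in\mathbb N}$ be solutions to (1.2) with $r_n\to\infty$. After passing to a subsequence, $|a_n|$ converges in $C^0$ and in $L^2_1$ on compact subsets of $X$ to a continuous $L^2_{1;loc}$ function $|v|$. If $X$ is compact, then $|v|\not\equiv0$. Whenever $|v|\not\equiv 0$, the following hold.*

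- *The zero locus $Z$ of $|v|$ is nowhere dense and has Hausdorff dimension at most 2.*
- *The function $|v|$ is smooth on $X-Z$ and uniformly Hölder continuous on compact subsets of $X$.*
- *On $X-Z$, it is the norm of a smooth, closed section $v$ of $\Lambda^+\otimes\mathcal I$, where $\mathcal I\to X-Z$ is a real line bundle.*
- *There are isometric homomorphisms $\sigma_n:\mathcal I\to\mathfrak G|_{X-Z}$ such that, on each open set $U$ with compact closure in $X-Z$, the homomorphism $\sigma_n$ is smooth for large $n$ and:*

  a) *The sequence $a_n-v\sigma_n$ converges to zero uniformly on $U$, and*
  $$\lim_{n\to\infty}\int_U\Big(|\nabla_{A_n}\sigma_n|^2+|\nabla_{A_n}(a_n-v\sigma_n)|^2+|F_{A_n}^+|^2\Big)=0 .$$

  b) *If $r_n^{-2}\int_X|F_{A_n}^-|^2$ is bounded, as it always is for compact $X$, then*
  $$\lim_{n\to\infty}\int_U\Big(|\nabla_{A_n}\nabla_{A_n}\sigma_n|^2+|\nabla_{A_n}\nabla_{A_n}(a_n-v\sigma_n)|^2\Big)=0 .$$

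REMARK 1: Each $\sigma_n$ is smooth on an open set $U_n$, and any compact subset of $X-Z$ lies in $U_n$ for all large $n$. The values of $\sigma_n$ off $U_n$ enter none of the conclusions. They are assigned arbitrarily, and no continuity is claimed there. The proof in [T1] provides the same, since its $\sigma_n$ comes from [T1, Proposition 5.2], which applies on a given ball in $X-Z$ only once $n$ is large.

REMARK 2: The only earlier proof for general $X$ that we know is the one in [T1]. Like the compactness proofs for related equations in [T3], [HW] and [WZ], it rests on a version of Almgren's frequency function. Tanaka [Ta1] studied sequences whose curvature does not concentrate. On Kähler manifolds one can use holomorphic spectral data; see [Ta2], [He] and [C]. Parker [P] proved exponential decay estimates, similar to Proposition 4.2 below, for related equations. His argument starts from a known compactness theorem and requires the connections to converge.

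### a) Outline of the proof of Theorem 1.1

Let $T$ be the gauge invariant matrix with entries $\langle a_i,a_j\rangle$. Section 2 shows that $T$ is close in $L^2$ to having rank at most one when $r$ is large. It also shows that

$$\tfrac34\operatorname{trace}T-\langle e,Te\rangle$$

is subharmonic, up to a bounded error, for each unit section $e$ of $\Lambda^+$. Section 3 deduces from these two facts that $T$ is uniformly Hölder continuous down to the scale $r^{-1/3}$. The estimate holds whether or not $a$ is small, so a subsequence of $\{T_n\}$ converges locally uniformly on all of $X$. The limit is $v\otimes v$.

Section 4 writes $a=w\sigma+b$ away from $Z$, where $w\sigma$ is the rank one tensor nearest to $a$. The maximum principle, applied to a weighted version of $|b|^2$, shows that $b$ is exponentially small in $r$. Section 5 obtains the second derivative estimates by interpolating between this decay and a crude polynomial bound. Section 6 collects the results.

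Several ingredients come from [T1], and all of them are proved again here. They are the bounds of Lemma 2.1, the decomposition of $a$, the identities (4.4) and the inequality (4.7). Above all, we use Taubes's observation in [T1, (4.6) and (4.7)] that two components of $a$ control the energy density of the third. He applies it to spherical averages of $T$ in order to bound a frequency function. We use it pointwise, which lets the argument of Evans [E] and Krylov [K] run as in [GT, Section 17.4], with $T$ in place of a Hessian. This removes the frequency function, the critical radius and the Green's function iterations of [T1]. The weight in Section 4 is a familiar device from harmonic map theory; compare [JK].

### b) Conventions

ORTHONORMAL FRAMES: Repeated indices are summed, Latin from 1 to 3 and Greek from 1 to 4. Any oriented orthonormal frame for $\Lambda^+$ at a point can be written, in a suitable oriented orthonormal coframe $\{\tau^\alpha\}$ and with $\tau^{\alpha\beta}=\tau^\alpha\wedge\tau^\beta$, as

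$$\omega^1=\tfrac1{\sqrt2}(\tau^{23}+\tau^{14}),\qquad \omega^2=\tfrac1{\sqrt2}(\tau^{31}+\tau^{24}),\qquad \omega^3=\tfrac1{\sqrt2}(\tau^{12}+\tau^{34}).$$

Define antisymmetric matrices $\eta^i$ by $\omega^i=\frac1{2\sqrt2}\eta^i_{\alpha\beta}\tau^{\alpha\beta}$. They are orthogonal, and $\eta^i\eta^j=-\delta^{ij}-\varepsilon^{ijk}\eta^k$. For a self-dual 2-form $w$ and a real or $\mathfrak G$-valued 1-form $\xi$,

$$|w\wedge\xi|=\tfrac1{\sqrt2}|w||\xi|. \tag{1.3}$$

INNER PRODUCTS: The inner product on $\mathfrak{su}(2)$ is $-\frac12\operatorname{trace}(xy)$. It identifies $\mathfrak{su}(2)$ with $\mathbb R^3$ so that the bracket is twice the cross product. Partial contractions are also written $\langle\,,\rangle$. Thus $\langle e,a\rangle\in\mathfrak G$ for $e\in\Lambda^+$, and $\langle\sigma,a\rangle\in\Lambda^+$ for $\sigma\in\mathfrak G$.

DERIVATIVES: The symbol $\nabla$ denotes every covariant derivative built from $A$, the Levi-Civita connection and the flat metric connection on $\mathcal I$. We set $\Delta=-\nabla^\dagger\nabla$, so subharmonic functions have $\Delta u\ge0$.

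BALLS AND CONSTANTS: A ball $B$ is a Euclidean ball in a coordinate chart that contains its closure, and $B'$ is any smaller concentric ball. The number $c_0>1$ may increase from line to line. It and the constants $\kappa$ may depend on the compact set or balls at hand, and on fixed choices such as frames and cut-off functions. They never depend on the solution. From Section 4 on, they may depend on the chosen sequence but not on $n$.

### c) Basic inequalities and the theorem on zero loci

We use three textbook estimates. The first is the mean value inequality [GT, Theorem 9.20]: if $u\ge0$ and $\Delta u\ge-c_0u$ on $B$, then

$$\sup_{B'}u\le c_0\int_Bu. \tag{1.4}$$

The second is the weak Harnack inequality [GT, Theorem 8.18]: if $B_\rho\subset B_{4\rho}$ are concentric balls in $B$ with the indicated radii, and if $h\ge0$ and $\Delta h\le c_0$ on $B_{4\rho}$, then

$$\rho^{-4}\int_{B_\rho}h\le c_0\Big(\inf_{B_\rho}h+\rho^2\Big). \tag{1.5}$$

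The third is elliptic regularity for $d+d^\dagger$: a continuous, weakly closed self-dual 2-form is smooth, and every smooth self-dual 2-form $w$ obeys

$$\|w\|_{L^2_{k+1}(B')}\le c_0\big(\|dw\|_{L^2_k(B)}+\|w\|_{L^2(B)}\big)\qquad(k=0,1). \tag{1.6}$$

The next theorem concerns a linear equation. It is used only for the first bullet of Theorem 1.1, and [T1] quotes it for the same purpose.

**Theorem 1.2** ([T2, Theorem 1.3]; see [Zh] for a stronger result): *Let $\mathbb S$ be a Clifford bundle with compatible connection over a connected, oriented Riemannian 4-manifold $M$, and let $\mathcal D$ be its Dirac operator. Let $f\not\equiv0$ be a continuous, non-negative function with zero locus $Z$, and let $\mathcal I$ be a real line bundle over $M-Z$. Suppose that a section $v$ of $\mathbb S\otimes\mathcal I$ obeys $\mathcal Dv=0$, $|v|=f$ and $\int_{M-Z}|\nabla v|^2<\infty$. Suppose also that, for some $\epsilon>0$ and each $p\in Z$, the integral of $f^2$ over the radius $\rho$ ball about $p$ is $O(\rho^{4+\epsilon})$ as $\rho\to0$. Then $Z$ has Hausdorff dimension at most 2.*

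## 2. The Bochner-Weitzenböck formula

Let $(r,A,a)$ solve (1.2). Define a symmetric, non-negative endomorphism $T$ of $\Lambda^+$ by $T_{ij}=\langle a_i,a_j\rangle$. Its trace is $|a|^2$. Denote its eigenvalues by $\lambda_1\ge\lambda_2\ge\lambda_3\ge0$, and set

$$q=\lambda_1\lambda_2+\lambda_1\lambda_3+\lambda_2\lambda_3 .$$

Since $|[x,y]|^2=4(|x|^2|y|^2-\langle x,y\rangle^2)$, the curvature equation gives

$$|F_A^+|^2=2r^4q. \tag{2.1}$$

### a) The formula and the first bounds

Because $a$ is self-dual, $d_Aa=0$ is equivalent to $d_A^\dagger a=0$. In terms of the $\mathfrak G$-valued 1-forms $\xi_j=\langle\omega^j,\nabla a\rangle$, this reads

$$\eta^1\xi_1+\eta^2\xi_2+\eta^3\xi_3=0. \tag{2.2}$$

Multiply by $\eta^i$, take the divergence and commute derivatives. The result is

$$(\Delta a)_i=-\sqrt2\,\varepsilon^{ijk}[(F_A^+)_k,a_j]+(\mathfrak Ra)_i,$$

where $\mathfrak R$ is an endomorphism of $\Lambda^+$ determined by the Riemann curvature. By (1.2), the first term on the right is $r^2[a_j,[a_i,a_j]]=4r^2(|a|^2a_i-T_{ij}a_j)$. Therefore

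$$\Delta a=Qa,\qquad\text{where}\quad Q=4r^2(|a|^2-T)+\mathfrak R\in\operatorname{End}(\Lambda^+). \tag{2.3}$$

Pairing with $a$ gives

$$\tfrac12\Delta|a|^2=|\nabla a|^2+8r^2q+\langle a,\mathfrak Ra\rangle. \tag{2.4}$$

**Lemma 2.1**: *For each compact $K\subset X$ there is a $\kappa$ such that every solution to (1.2) obeys $\sup_K|a|\le\kappa$ and $\int_K(|\nabla a|^2+r^2q)\le\kappa$.*

***Proof of Lemma 2.1***: By (2.4), $\Delta|a|^2\ge-c_0|a|^2$ on any given ball, so (1.4) gives the first bound. For the second, multiply (2.4) by a non-negative cut-off function that equals 1 on $K$, integrate, and move $\Delta$ onto the cut-off function. ∎

### b) A family of subharmonic functions

**Lemma 2.2**: *Let $e$ be a smooth unit section of $\Lambda^+$ defined near a compact set $K$. There is a $\kappa$ such that, for every solution to (1.2) and every $t\in[\frac34,1]$,*

$$\Delta\big(t\operatorname{trace}T-\langle e,Te\rangle\big)\ge\tfrac18|\nabla a|^2-\kappa\quad\text{on }K.$$

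***Proof of Lemma 2.2***: Lemma 2.1 gives $|T|\le c_0$ and $|\nabla T|\le c_0|\nabla a|$. These bound the terms in which $e$ is differentiated, so (2.3) yields

$$\tfrac12\Delta\langle e,Te\rangle\le|\langle e,\nabla a\rangle|^2+4r^2\big\langle e,(|a|^2-T)Te\big\rangle+c_0(1+|\nabla a|). \tag{2.5}$$

At a given point, choose the frame so that $\omega^1=e$. The matrices $\eta^j$ are orthogonal, so (2.2) implies $|\xi_1|^2\le2(|\xi_2|^2+|\xi_3|^2)$. Hence the first term on the right of (2.5) is at most $\frac23|\nabla a|^2$.

The eigenvalues of $(|a|^2-T)T$ are $\lambda_1(\lambda_2+\lambda_3)$ and its permutations, and each is at most $q$. Hence the second term is at most $4r^2q$.

Subtracting (2.5) from $t$ times (2.4) now gives

$$\tfrac12\Delta\big(t\operatorname{trace}T-\langle e,Te\rangle\big)\ge\tfrac1{12}|\nabla a|^2-c_0(1+|\nabla a|)\ge\tfrac1{16}|\nabla a|^2-c_0 .\qquad∎$$

## 3. The matrix T

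This section proves the main estimate and then uses it to extract a limit. The notation $\|\cdot\|$ for a matrix means its operator norm.

**Proposition 3.1**: *Fix balls $B'\subset B$ and an orthonormal frame for $\Lambda^+$ near the closure of $B$. There is a $\kappa>1$ such that every solution to (1.2) obeys*

$$\|T(x)-T(x')\|\le\kappa\big(|x-x'|+r^{-1/3}\big)^{1/\kappa}\quad\text{for all }x,x'\in B'.$$

**Proposition 3.2**: *A sequence of solutions to (1.2) with $r_n\to\infty$ has a subsequence with the following properties.*

- *The sections $T_n$ converge uniformly on compact sets. The limit $T_\infty$ is locally Hölder continuous, non-negative, and everywhere of rank at most one.*
- *The functions $|a_n|$ converge to $|v|:=(\operatorname{trace}T_\infty)^{1/2}$ in $C^0$ and in $L^2_1$ on compact sets.*

### a) A lemma about 3 × 3 matrices

For a unit vector $e\in\mathbb R^3$ and a symmetric matrix $D$, put

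$$\ell_e(D)=\tfrac34\operatorname{trace}D-\langle e,De\rangle .$$

Fix a finite set $E$ of unit vectors such that every unit vector is within $\frac1{16}$ of a member of $E$. The lemma says that upper bounds for the numbers $\ell_e(M-N)$ control all of $M-N$ when $N$ nearly has rank one.

**Lemma 3.3**: *If $M$ and $N$ are non-negative symmetric $3\times3$ matrices and $\lambda$ is the middle eigenvalue of $N$, then*

$$\|M-N\|\le8\max_{e\in E}\ell_e(M-N)+12\lambda .$$

***Proof of Lemma 3.3***: Let $d_1\ge d_2\ge d_3$ be the eigenvalues of $D=M-N$. Since $D\ge-N$, the min-max principle gives $d_2\ge-\lambda$. If $e_0$ is a unit eigenvector for $d_3$, then

$$4\ell_{e_0}(D)=3d_1+3d_2-d_3\ge\max(d_1,-d_3)-6\lambda=\|D\|-6\lambda .$$

Choose $e\in E$ within $\frac1{16}$ of $e_0$. Then $|\ell_e(D)-\ell_{e_0}(D)|\le\frac18\|D\|$, so $4\ell_e(D)\ge\frac12\|D\|-6\lambda$. ∎

### b) Proof of Proposition 3.1

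For $e\in E$, set $u_e=\ell_e(T)$. Lemmas 2.1 and 2.2 give $|u_e|\le c_0$ and $\Delta u_e\ge-c_0$ on $B$. Fix $\rho_0\in(0,1)$ smaller than the distance from $B'$ to $\partial B$. Given $x\in B'$ and $\rho\le\rho_0$, let $B_\rho$ be the radius $\rho$ ball about $x$, and define

$$\phi(\rho)=\rho+\sum_{e\in E}\operatorname*{osc}_{B_\rho}u_e .$$

Here osc denotes the diameter of the set of values. Assume for now that $r^{-1/3}\le\rho\le\frac14\rho_0$.

*Part 1*: We find one point where every $u_e$ is nearly maximal and $\lambda_2$ is small. The function $h_e=\sup_{B_{4\rho}}u_e-u_e$ is non-negative on $B_{4\rho}$ and obeys $\Delta h_e\le c_0$. Moreover,

$$\inf_{B_\rho}h_e\le\operatorname*{osc}_{B_{4\rho}}u_e-\operatorname*{osc}_{B_\rho}u_e .$$

By (1.5), the average of $\sum_eh_e$ over $B_\rho$ is therefore at most $c_0(\phi(4\rho)-\phi(\rho))$.

Since $\lambda_2^2\le q$, Lemma 2.1 and the Cauchy-Schwarz inequality bound the average of $\lambda_2$ over $B_\rho$ by $c_0r^{-1}\rho^{-2}\le c_0\rho$. As $\phi(4\rho)-\phi(\rho)\ge3\rho$, there is a point $y\in B_\rho$ with

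$$\lambda_2(y)+\sum_{e\in E}h_e(y)\le c_0\big(\phi(4\rho)-\phi(\rho)\big). \tag{3.1}$$

*Part 2*: For each $z\in B_{4\rho}$ and $e\in E$, we have $\ell_e(T(z)-T(y))=u_e(z)-u_e(y)\le h_e(y)$. Lemma 3.3, with $M=T(z)$ and $N=T(y)$, turns (3.1) into

$$\operatorname*{osc}_{B_{4\rho}}T\le c_0\big(\phi(4\rho)-\phi(\rho)\big). \tag{3.2}$$

Each $u_e$ is linear in $T$, so (3.2) implies $\phi(4\rho)\le c_0(\phi(4\rho)-\phi(\rho))$. Equivalently,

$$\phi(\rho)\le(1-c_0^{-1})\,\phi(4\rho).$$

Apply this at the radii $4\rho,16\rho,\dots$ that do not exceed $\frac14\rho_0$, and use $\phi\le c_0$. The result is $\phi(4\rho)\le c_0\rho^{1/c_0}$. By (3.2), the oscillation of $T$ on $B_{4\rho}$ obeys the same bound.

Now take $\rho=|x-x'|+r^{-1/3}$. If $\rho\le\frac14\rho_0$, the proposition follows from what was just shown. Otherwise it follows from $\|T\|\le c_0$. ∎

### c) Proof of Proposition 3.2

By Lemma 2.1, some subsequence of $\{T_n\}$ converges at each point of a countable dense set. Since $r_n\to\infty$, Proposition 3.1 shows that this subsequence is uniformly Cauchy on every ball $B'$ and that its limit is Hölder continuous there. Lemma 2.1 gives $\int_Kq_n\le c_0r_n^{-2}$ for compact $K$. So $q$ vanishes for $T_\infty$, which means that $T_\infty$ has rank at most one. Taking traces gives the $C^0$ convergence of $|a_n|$.

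For the $L^2_1$ convergence, let $u_n=(|a_n|^2+\epsilon^2)^{1/2}$ with $0<\epsilon\le1$, and fix a compactly supported cut-off function $\chi\ge0$. Since $|du_n|\le|\nabla a_n|$, equation (2.4) gives $u_n\Delta u_n\ge-c_0|a_n|^2$ on the support of $\chi$. Thus $\Delta u_n\ge-c_0$ there, and so

$$\int\chi|\Delta u_n|\le\int\chi(\Delta u_n+2c_0)=\int(u_n\Delta\chi+2c_0\chi).$$

The right side is bounded independently of $n$ and $\epsilon$. For $g=u_n-u_m$ it follows that

$$\int\chi|dg|^2=\tfrac12\int g^2\Delta\chi-\int\chi g\Delta g\le c_0\sup_{\operatorname{supp}\chi}|g| .$$

Letting $\epsilon\to0$ gives the same bound for $g=|a_n|-|a_m|$. Hence $\{|a_n|\}$ is Cauchy in $L^2_1$ on compact sets. ∎

## 4. Where |v| > 0

From now on we work with the subsequence from Proposition 3.2, and $Z$ is the zero locus of $|v|$. The index $n$ is often omitted. Estimates are made on compact subsets of $X-Z$, with $n$ large in terms of the subset.

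### a) Writing a as wσ + b

At each point of $X-Z$, exactly two elements $\pm\nu$ of $\Lambda^+$ satisfy $\nu\otimes\nu=T_\infty$. These elements form a double cover of $X-Z$. Let $\mathcal I$ be the associated real line bundle, and let $v$ be the tautological section of $\Lambda^+\otimes\mathcal I$. Then $v$ is continuous, $v\otimes v=T_\infty$, and the norm of $v$ is $|v|$. In local calculations we trivialize $\mathcal I$ isometrically.

Let $U_n\subset X-Z$ be the open set where $\|T_n-T_\infty\|<\frac14|v|^2$. It contains any given compact subset of $X-Z$ once $n$ is large. On $U_n$, the top eigenvalue of $T_n$ exceeds $\frac34|v|^2$, whereas $\langle e,T_ne\rangle<\frac14|v|^2$ for unit vectors $e\perp v$. So $\lambda_1-\lambda_2>\frac12|v|^2$, and the $\lambda_1$ eigenline is not orthogonal to $v$.

Let $w$ be the vector in this eigenline with $|w|^2=\lambda_1$ and $\langle w,v\rangle>0$. Set

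$$\sigma=\lambda_1^{-1}\langle w,a\rangle,\qquad b=a-w\sigma .$$

Then $w$, $\sigma$ and $b$ are smooth sections over $U_n$ of $\Lambda^+\otimes\mathcal I$, $\mathfrak G\otimes\mathcal I$ and $\Lambda^+\otimes\mathfrak G$. The equation $Tw=\lambda_1w$ gives

$$|\sigma|=1,\quad\langle\sigma,a\rangle=w,\quad\langle\sigma,b\rangle=0,\quad\langle w,b\rangle=0,\quad|b|^2=\lambda_2+\lambda_3. \tag{4.1}$$

Thus $\sigma=\sigma_n$ is an isometric homomorphism from $\mathcal I$ to $\mathfrak G$ over $U_n$. Extend it to the rest of $X-Z$ by any Borel unit section of $\mathfrak G\otimes\mathcal I$. Since $T_n\to v\otimes v$, we have $w_n\to v$ and $b_n\to0$ uniformly on compact subsets of $X-Z$.

Let $\Pi$ be the orthogonal projection of $\Lambda^+\otimes\mathfrak G$ onto $w^\perp\otimes\sigma^\perp$, so that $\Pi b=b$. Each $\Phi\in\{w,\sigma,b,\Pi\}$ is, up to a local choice of sign, a smooth $SO(3)\times SO(3)$ equivariant function of $a$ on the set where $\lambda_1>\lambda_2$. By equivariance, the chain rule holds for covariant derivatives. The values of $a$ lie in the compact set where $|a|\le c_0$ and $\lambda_1-\lambda_2\ge c_0^{-1}$, so

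$$|\nabla\Phi|\le c_0|\nabla a|,\qquad|\nabla\nabla\Phi|\le c_0\big(|\nabla\nabla a|+|\nabla a|^2\big). \tag{4.2}$$

Differentiating $w=\langle\sigma,a\rangle$ and using $\langle\nabla\sigma,\sigma\rangle=0$ gives

$$\nabla w=\langle\sigma,\nabla a\rangle+\langle\nabla\sigma,b\rangle. \tag{4.3}$$

The equation $d_Aa=0$ therefore yields

$$dw=\langle\nabla\sigma\wedge b\rangle,\qquad w\wedge\nabla\sigma=-d_Ab-(dw)\sigma. \tag{4.4}$$

The form $w\wedge\nabla\sigma$ is orthogonal to $\sigma$, so its norm is at most $|d_Ab|$. By (1.3),

$$|\nabla\sigma|\le c_0|\nabla b|. \tag{4.5}$$

### b) The 2-form v

**Proposition 4.1**: *The form $v$ is smooth and closed, and $w_n\to v$ in $L^2_1$ on compact subsets of $X-Z$. Also, $\int_{K-Z}|\nabla v|^2<\infty$ for every compact $K\subset X$.*

***Proof of Proposition 4.1***: On compact subsets of $X-Z$, the sequence $\nabla\sigma_n$ is bounded in $L^2$ by (4.2) and Lemma 2.1, while $b_n\to0$ uniformly. So $dw_n\to0$ in $L^2$ by (4.4). Hence $v$ is weakly closed and thus smooth. Applying (1.6) to $w_n-v$ gives the $L^2_1$ convergence.

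For the same reason, the last term of (4.3) tends to zero in $L^2$. So, for each compact $K'\subset K-Z$,

$$\int_{K'}|\nabla v|^2\le\limsup_{n\to\infty}\int_K|\nabla a_n|^2 .$$

The right side is finite by Lemma 2.1 and does not depend on $K'$. ∎

### c) The decay of b

Call a sequence of sections $s_n$ *negligible in $L^p$* if, for each compact $K\subset X-Z$, there is a $\kappa$ such that $\|s_n\|_{L^p(K)}\le\exp(-r_n/\kappa)$ for all large $n$. This property survives multiplication by constants and by powers of $r_n$.

**Proposition 4.2**: *The sequence $b_n$ is negligible in $L^\infty$, and $\nabla b_n$ is negligible in $L^2$.*

***Proof of Proposition 4.2***: It suffices to work on a ball $B=\{|x|<R\}$ with closure in $X-Z$.

*Part 1*: Insert $a=w\sigma+b$ into (2.3) and apply $\Pi$. This projection annihilates $(\Delta w)\sigma$, $w\Delta\sigma$ and $(Qw)\sigma$. What remains is

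$$\Pi\Delta b=\Pi\big(Qb-2\nabla_\alpha w\,\nabla_\alpha\sigma\big). \tag{4.6}$$

Since $T\le\lambda_2$ on $w^\perp$, we have $\langle b,Qb\rangle\ge(4r^2\lambda_1-c_0)|b|^2$. Pair (4.6) with $b$, and use (4.2) and (4.5). For large $n$, this gives

$$\Delta|b|^2\ge2|\nabla b|^2+c_0^{-1}r^2|b|^2-c_0|\nabla a||b||\nabla b|. \tag{4.7}$$

*Part 2*: We have no pointwise bound for $\nabla a$, so we absorb the last term of (4.7) with a weight. The unit section $e=v/|v|$ is smooth by Proposition 4.1. Put

$$f=\operatorname{trace}T-\langle e,Te\rangle=\big|a-e\langle e,a\rangle\big|^2,\qquad G=1+|\nabla a| .$$

Then $f\to0$ uniformly on $B$. The second formula for $f$ and the case $t=1$ of Lemma 2.2 give, respectively,

$$|df|\le c_0f^{1/2}G,\qquad\Delta f\ge\tfrac1{16}G^2-c_0. \tag{4.8}$$

Given $\delta\in(0,1)$, take $n$ so large that $f\le\delta^2$, and set $W=(\delta+f)|b|^2$. The product rule with (4.7) and (4.8) gives

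$$\Delta W\ge2\delta|\nabla b|^2+c_0^{-1}r^2W+\big(\tfrac1{16}G^2-c_0\big)|b|^2-c_1\delta\,G|b||\nabla b|,$$

where $c_0$ and $c_1>1$ are independent of both $n$ and $\delta$. Fix $\delta=(2c_1)^{-2}$. Then

$$c_1\delta\,G|b||\nabla b|\le\delta|\nabla b|^2+\tfrac1{16}G^2|b|^2 .$$

Also $c_0|b|^2\le c_0\delta^{-1}W$, which the $r^2W$ term absorbs when $n$ is large. So there is a fixed $\gamma>0$ such that, for large $n$,

$$\Delta W\ge\delta|\nabla b|^2+\gamma r^2W. \tag{4.9}$$

*Part 3*: For a small, fixed $\epsilon>0$ and all $r\ge1$, the function $\psi=\exp\big(\epsilon r(|x|^2-R^2)\big)$ obeys

$$\Delta\psi\le c_0(\epsilon r+\epsilon^2r^2)\psi\le\gamma r^2\psi .$$

For large $n$ we have $W\le1=\psi$ on $\partial B$. By (4.9), $W-\psi$ has no positive interior maximum. Hence $W\le\psi$ on $B$, and $|b|^2\le\delta^{-1}\psi$ is exponentially small on every smaller ball.

Finally, for a cut-off function $\chi\ge0$ with compact support in $B$, (4.9) gives $\delta\int\chi|\nabla b|^2\le\int W\Delta\chi$. This is exponentially small too. ∎

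## 5. The second derivatives of a

**Proposition 5.1**: *Suppose that $r_n^{-1}F_{A_n}$ is bounded in $L^2$ on compact sets. Then $\nabla\sigma_n$ is negligible in $L^4$, and $\nabla\nabla b_n$, $\nabla dw_n$ and $\nabla\nabla\sigma_n$ are negligible in $L^2$.*

The proof uses two standard inequalities whose constants do not depend on the connection. The first is a Gagliardo-Nirenberg inequality, proved as in [Ha, Section 12].

**Lemma 5.2**: *Given balls $B'\subset B$, there is a $\kappa$ such that the following hold for every connection $A$ and every smooth section $s$ of $\Lambda^+\otimes\mathfrak G$. The norms on the right are $L^p$ norms over $B$.*

- $\|\nabla s\|_{L^4(B')}^2\le\kappa\,\|s\|_\infty\big(\|\nabla\nabla s\|_2+\|\nabla s\|_2+\|s\|_\infty\big)$.
- $\|\nabla\nabla s\|_{L^2(B')}\le\kappa\big(\|\Delta s\|_2+\|\nabla s\|_2+(1+\|F_A\|_2)\|s\|_\infty\big)$.

***Proof of Proposition 5.1***: All norms are taken over compact subsets of $X-Z$.

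*Part 1*: By (2.3), $|\Delta a|\le c_0r^2$. Lemma 2.1 and Lemma 5.2 with $s=a$ therefore give the crude bounds

$$\|\nabla\nabla a\|_2\le c_0r^2,\qquad\|\nabla a\|_4\le c_0r. \tag{5.1}$$

By (4.2), these also hold with $a$ replaced by $w$, $\sigma$, $b$ or $\Pi$. Since $b$ is negligible in $L^\infty$, the first bullet of Lemma 5.2 shows that $\nabla b$ is negligible in $L^4$. By (4.5), so is $\nabla\sigma$.

*Part 2*: Apply $\Delta$ to $b=\Pi b$ and use (4.6):

$$\Delta b=(\Delta\Pi)b+2\nabla_\alpha\Pi\,\nabla_\alpha b+\Pi\big(Qb-2\nabla_\alpha w\,\nabla_\alpha\sigma\big).$$

By Part 1 and (4.5), $\|\Delta b\|_2\le c_0(r^2\|b\|_\infty+r\|\nabla b\|_4)$, so $\Delta b$ is negligible in $L^2$. The second bullet of Lemma 5.2 then shows that $\nabla\nabla b$ is negligible in $L^2$.

*Part 3*: Differentiate both identities in (4.4), and use (1.3) for the second:

$$|\nabla dw|\le c_0\big(|\nabla\nabla\sigma||b|+|\nabla\sigma||\nabla b|\big),$$

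$$|\nabla\nabla\sigma|\le c_0\big(|\nabla\nabla b|+|\nabla dw|+|\nabla w||\nabla\sigma|\big).$$

The first inequality and Part 1 show that $\nabla dw$ is negligible in $L^2$. The second then shows the same for $\nabla\nabla\sigma$. ∎

***Proof of Lemma 5.2***: Suppose first that $s$ has compact support in $B$. Integration by parts gives

$$\int|\nabla s|^4=-\int\big\langle s,\nabla_\alpha(|\nabla s|^2\nabla_\alpha s)\big\rangle\le c_0\|s\|_\infty\|\nabla s\|_4^2\,\|\nabla\nabla s\|_2,$$

and so

$$\|\nabla s\|_4^2\le c_0\|s\|_\infty\|\nabla\nabla s\|_2. \tag{5.2}$$

Next, let $\Omega=1+|F_A|$. Commuting two derivatives of $s$ gives

$$\int|\nabla\nabla s|^2\le\int\langle\nabla_\alpha\nabla_\beta s,\nabla_\beta\nabla_\alpha s\rangle+c_0\int\Omega|s||\nabla\nabla s| .$$

Integrating by parts, commuting two derivatives of $\nabla s$, and integrating by parts again gives

$$\int\langle\nabla_\alpha\nabla_\beta s,\nabla_\beta\nabla_\alpha s\rangle\le\int|\Delta s|^2+c_0\int\Omega|\nabla s|^2 .$$

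By the Cauchy-Schwarz inequality and (5.2), both integrals containing $\Omega$ are at most $c_0\|\Omega\|_2\|s\|_\infty\|\nabla\nabla s\|_2$. Hence

$$\|\nabla\nabla s\|_2\le c_0\big(\|\Delta s\|_2+\|\Omega\|_2\|s\|_\infty\big). \tag{5.3}$$

For general $s$, apply (5.2) and (5.3) to $\chi s$, where $\chi$ has compact support in $B$ and equals 1 on $B'$. ∎

## 6. Proof of Theorem 1.1

Proposition 3.2 supplies the subsequence, the function $|v|$, and the convergence of $|a_n|$ in $C^0$ and $L^2_1$. If $X$ is compact, then $\int_X|v|^2=1$. Assume from now on that $|v|\not\equiv0$.

### a) The first three bullets

The second and third bullets follow from Propositions 3.2 and 4.1.

For the first bullet, let $M$ be a connected open set with compact closure in $X$ on which $|v|\not\equiv0$. Apply Theorem 1.2 with $\mathbb S=\wedge^*T^*M$ and $\mathcal D=d+d^\dagger$. Its hypotheses hold for the following reasons.

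- The form $v$ is closed and self-dual, so $\mathcal Dv=0$.
- Proposition 4.1 gives $\int_{M-Z}|\nabla v|^2<\infty$.
- The growth condition holds with $\epsilon$ equal to twice a Hölder exponent for $|v|$ on the closure of $M$.

Countably many such sets $M$ cover $X$, so $Z$ has Hausdorff dimension at most 2. Being closed, it is nowhere dense.

### b) The fourth bullet

Let $U$ be open with compact closure in $X-Z$. For large $n$,

$$a_n-v\sigma_n=(w_n-v)\sigma_n+b_n\quad\text{on }U. \tag{6.1}$$

We know that $w_n-v\to0$ in $C^0$ and $L^2_1$. By Proposition 4.2 and (4.5), $b_n\to0$ uniformly, and $\nabla b_n$ and $\nabla\sigma_n$ tend to zero in $L^2$. Hence (6.1) tends to zero uniformly and its covariant derivative tends to zero in $L^2$. Also $q\le|a|^2|b|^2$ by (4.1), so (2.1) shows that $F_{A_n}^+$ is negligible in $L^\infty$. This proves Item a).

For Item b), note that (2.1) and Lemma 2.1 give $\int_K|F_{A_n}^+|^2\le c_0r_n^2$ for every compact $K\subset X$. If $X$ is compact, the Chern-Weil formula says that $\int_X(|F_{A_n}^-|^2-|F_{A_n}^+|^2)$ depends only on $P$. So the hypothesis of Item b) is automatic in that case.

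Under this hypothesis, Proposition 5.1 applies and gives $\nabla\nabla\sigma_n\to0$ in $L^2(U)$. It also gives $\nabla dw_n\to0$ in $L^2$ on compact subsets of $X-Z$. By (1.6), $w_n-v\to0$ in $L^2_2$ on such sets, and hence in $L^4_1$ by the Sobolev inequality. Differentiating (6.1) twice gives

$$|\nabla\nabla(a_n-v\sigma_n)|\le|\nabla\nabla(w_n-v)|+2|\nabla(w_n-v)||\nabla\sigma_n|+|w_n-v||\nabla\nabla\sigma_n|+|\nabla\nabla b_n| .$$

Every term on the right tends to zero in $L^2(U)$. This proves Item b) and completes the proof of Theorem 1.1. ∎

## References

[C] X. Chen, *On Vafa-Witten equations over Kaehler manifolds*, arXiv:2307.02964.

[E] L. C. Evans, *Classical solutions of fully nonlinear, convex, second-order elliptic equations*, Comm. Pure Appl. Math. **35** (1982) 333-363.

[GT] D. Gilbarg and N. S. Trudinger, Elliptic Partial Differential Equations of Second Order (2nd edition), Springer 1983.

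[Ha] R. S. Hamilton, *Three-manifolds with positive Ricci curvature*, J. Differential Geom. **17** (1982) 255-306.

[He] S. He, *The behavior of sequences of solutions to the Hitchin-Simpson equations*, arXiv:2002.08109.

[HW] A. Haydys and T. Walpuski, *A compactness theorem for the Seiberg-Witten equation with multiple spinors in dimension three*, Geom. Funct. Anal. **25** (2015) 1799-1821.

[JK] W. Jäger and H. Kaul, *Uniqueness and stability of harmonic maps and their Jacobi fields*, Manuscripta Math. **28** (1979) 269-291.

[K] N. V. Krylov, *Boundedly inhomogeneous elliptic and parabolic equations*, Izv. Akad. Nauk SSSR Ser. Mat. **46** (1982) 487-523.

[Ma] B. Mares, *Some analytic aspects of Vafa-Witten twisted N = 4 supersymmetric Yang-Mills theory*, Ph.D. thesis, M.I.T. 2010.

[P] G. J. Parker, *Concentrating Dirac operators and generalized Seiberg-Witten equations*, arXiv:2307.00694.

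[Ta1] Y. Tanaka, *Some boundedness properties of solutions to the Vafa-Witten equations on closed four-manifolds*, arXiv:1308.0862.

[Ta2] Y. Tanaka, *On the singular sets of solutions to the Kapustin-Witten equations and the Vafa-Witten ones on compact Kähler surfaces*, arXiv:1510.07739.

[T1] C. H. Taubes, *The behavior of sequences of solutions to the Vafa-Witten equations*, arXiv:1702.04610.

[T2] C. H. Taubes, *The zero loci of ℤ/2 harmonic spinors in dimension 2, 3 and 4*, arXiv:1407.6206.

[T3] C. H. Taubes, *Compactness theorems for SL(2; ℂ) generalizations of the 4-dimensional anti-self dual equations*, arXiv:1307.6447.

[VW] C. Vafa and E. Witten, *A strong coupling test of S-duality*, Nucl. Phys. B **431** (1994) 3-77.

[WZ] T. Walpuski and B. Zhang, *On the compactness problem for a family of generalized Seiberg-Witten equations in dimension three*, arXiv:1904.03749.

[Zh] B. Zhang, *Rectifiability and Minkowski bounds for the zero loci of ℤ/2 harmonic spinors in dimension 4*, Comm. Anal. Geom. **30** (2022); arXiv:1712.06254.
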